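\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Proof}{\noindent{\it Proof.} -- }

\begin{document}

\title{Sharp integrability exponents for form-bounded perturbations of $(-\Delta)^s$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the operator $H=(-\Delta)^s-V$ in $\R^d$, where $0<2s<d$ and $|V|$ has form bound $\beta<1$. Let $|x|^{-\sigma}$ be the less singular zero-energy solution for the Hardy potential with the same form bound. If $\beta\geq\beta_0$, where $\beta_0=\beta_0(d,s)<1$, then $H^{-1}$ maps $L_q$ into $L_p$ for $1/q-1/p=2s/d$ and $d/(d-2s-\sigma)<p<d/\sigma$. This interval is optimal. In $L_2$ with power weights, we find the optimal interval of exponents and the best constant for every $\beta<1$. In the $L_p$ result, the restriction on $\beta$ cannot in general be removed.
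\end{abstract}

\section{Introduction}

Let $H_0=(-\Delta)^s$ in $\R^d$, where $0<2s<d$. A real potential $V$ is said to have form bound $\beta\in(0,1)$ if
\begin{equation}
|(Vu,u)|\leq\beta\,(H_0u,u),\qquad u\in C_0^\infty(\R^d).
\label{fb}\end{equation}
This condition allows $V$ to be singular at infinitely many points, on surfaces or on fractal sets. Together with the Sobolev inequality, it implies that the operator $H=H_0-V$ satisfies the Hardy--Littlewood--Sobolev inequality
\begin{equation}
\|H^{-1}f\|_p\leq C\|f\|_q,\qquad 1/q-1/p=2s/d,
\label{hls}\end{equation}
for $p=p_0:=2d/(d-2s)$. Denote by $p_*(\beta)$ the supremum of those $p$ for which (\ref{hls}) holds for all functions $V$ such that $|V|$ has form bound $\beta$.

An upper bound for $p_*(\beta)$ comes from the Hardy potential. Put
\[
m=\frac{d-2s}2,\qquad
\Psi(\sigma)=4^s\,\frac{\Gamma(\sigma/2+s)\,\Gamma(m-\sigma/2+s)}{\Gamma(\sigma/2)\,\Gamma(m-\sigma/2)},
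\]
so that $H_0|x|^{-\sigma}=\Psi(\sigma)|x|^{-\sigma-2s}$ for $0<\sigma<2m$. The potential $\beta\Psi(m)|x|^{-2s}$ has form bound $\beta$ (see \cite{He,Y2}). The corresponding operator annihilates $|x|^{-\sigma}$, where $\sigma=\sigma(\beta)$ is defined by
\begin{equation}
\Psi(\sigma)=\beta\Psi(m),\qquad 0<\sigma<m.
\label{sig}\end{equation}
It follows that $p_*(\beta)\leq d/\sigma$. The question is whether another potential with the same form bound can do worse.

For $s=1$ it cannot. The exponent $d/\sigma=p_0(1-\sqrt{1-\beta})^{-1}$ is the well-known endpoint in the $L_p$ theory of Schr\"odinger operators, see \cite{KPS,LSV}. For $s<1$, the method of \cite{LS}, based on the Stroock--Varopoulos inequality, still gives $p_*(\beta)\geq p_0(1-\sqrt{1-\beta})^{-1}$. This number is now strictly smaller than $d/\sigma$, and the sharp results of \cite{BGJP,BJLP} concern the Hardy potential itself. For $s>1$ the operator $H_0$ does not generate a Markov semigroup. The $L_p$ results of \cite{Da,DDY} for operators of higher order are governed by $p_0$, whatever the value of $\beta$. The Green function bounds of \cite{FNV} apply to all $s$, but they do not identify the optimal exponents. As far as we know, for $s\neq1$ the number $p_*(\beta)$ has not been found for any $\beta$.

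We prove that, for all $d$ and $s$,
\[
p_*(\beta)=d/\sigma(\beta)\qquad\text{if}\quad \beta_0\leq\beta<1,
\]
where $\beta_0<1$ depends on $d$ and $s$ only (Theorem~\ref{main}). If singularities are measured by power weights in $L_2$, then the Hardy potential is extremal for every $\beta$, and it even gives the best constant (Theorem~\ref{pow}). In the $L_p$ scale some restriction on $\beta$ is necessary. Indeed, $p_*(\beta)<d/\sigma$ if $s<1$, $d$ is large and $\beta$ is small (Proposition~\ref{cyl}). We do not determine $p_*(\beta)$ for $\beta<\beta_0$, where we obtain only the lower bound $p_*(\beta)\geq2+2s/\sigma$. In particular, we do not know whether the restriction is needed for $s>1$.

The proofs combine the Birman--Schwinger principle \cite{B} with conjugation by weights, as in the estimates of Agmon and of Combes and Thomas. Weights with one singular point are treated in Section~2 by the Mellin transform. The main step is made in Section~3. There we construct weights with arbitrarily many singular points which obey the same inequality with exactly the same constant. The $L_p$ estimates are deduced in Section~4, and their sharpness is discussed in Section~5.

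\section{Power weights}

{\bf 1.}
Let $\dot H^{\pm s}$ be the homogeneous Sobolev spaces, and let $G=H_0^{-1}:\dot H^{-s}\to\dot H^s$. The kernel $G(x,y)$ is a positive multiple of $|x-y|^{-2m}$. In this section $V$ may be any real distribution satisfying (\ref{fb}). Then $V:\dot H^s\to\dot H^{-s}$ has norm at most $\beta$, and $H^{-1}=G(I-VG)^{-1}$.

Let $Y_n$ be a normalized spherical harmonic of degree $n$. For $u=v(|x|)Y_n$ and $f=h(|x|)Y_n$ put
\[
\tilde u(\xi)=\frac1{\sqrt{2\pi}}\int_0^\infty r^{m-1-i\xi}v(r)\,dr,\qquad
\tilde f(\xi)=\frac1{\sqrt{2\pi}}\int_0^\infty r^{m+2s-1-i\xi}h(r)\,dr.
\]
The $L_2$ norms of these functions equal $\||x|^{-s}u\|_2$ and $\||x|^sf\|_2$. The Mellin representation of the Fourier--Bessel transform (see \cite[Sections 3 and 4]{Y1} and \cite{Y2}) shows that the equation $u=Gf$ means $\tilde u=a_n\tilde f$, where
\[
a_n(\xi)=4^{-s}\prod_\pm\frac{\Gamma((n+m\pm i\xi)/2)}{\Gamma((n+m\pm i\xi)/2+s)}.
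\]
Thus $\dot H^s$ and $\dot H^{-s}$ become orthogonal sums of $L_2$ spaces with the weights $a_n^{-1}$ and $a_n$. The bound $a_n(\xi)\leq a_0(0)=\Psi(m)^{-1}$ is the sharp Hardy inequality \cite{He,Y2}.

We need to compare $a_n$ on different horizontal lines. As in \cite[Section 4]{Y1}, we use an integral representation of the logarithmic derivative of $\Gamma$. Set
\[
\kappa(b)=\Psi(m)/\Psi(m-b),\qquad |b|<m.
\]

\begin{lemma}\label{gam}
For all $n$, $\xi\in\R$ and $|b|<m$, we have $|a_n(\xi-ib)|\leq\kappa(b)a_n(\xi)$, with equality for $n=0$, $\xi=0$. The function $\kappa$ is even, it increases strictly from $1$ to $\infty$ on $[0,m)$, and $\kappa(b)\geq1+cb^2$ for some $c>0$.
\end{lemma}
\Proof
Integrating the identity $(\log\Gamma)''(z)=\int_0^\infty te^{-zt}(1-e^{-t})^{-1}dt$ twice, we obtain
\[
\log\frac{|a_n(\xi-ib)|}{a_n(\xi)}
=2\int_0^\infty e^{-(n+m)t/2}\cos\frac{\xi t}2\,\Bigl(\cosh\frac{bt}2-1\Bigr)\frac{1-e^{-st}}{t(1-e^{-t})}\,dt.
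\]
The right-hand side is largest for $n=0$, $\xi=0$, where it equals $\log\kappa(b)$. The properties of $\kappa$ follow from this formula and from $\Psi(+0)=0$. $\quad\Box$

\medskip
In particular, (\ref{sig}) has a unique solution, and $\beta\kappa(b)<1$ if and only if $|b|<m-\sigma$.

\medskip
{\bf 2.}
Lemma~\ref{gam} gives a complete answer for power weights.

\begin{theorem}\label{pow}
Let $V$ satisfy $(\ref{fb})$ and let $|b|<m-\sigma$. Then the operator $|x|^{-b}H^{-1}|x|^b$, defined on $C_0^\infty(\R^d\setminus\{0\})$, acts from $\dot H^{-s}$ to $\dot H^s$ with norm at most $\kappa(b)(1-\beta\kappa(b))^{-1}$. Moreover,
\begin{equation}
\||x|^{-b-s}H^{-1}f\|_2\leq\frac1{\Psi(m-b)-\beta\Psi(m)}\,\||x|^{s-b}f\|_2.
\label{sw}\end{equation}
\end{theorem}
\Proof
For $|\operatorname{Re}z|<m$, let $G_z:\dot H^{-s}\to\dot H^s$ be multiplication by $a_n(\xi-iz)$. By Stirling's formula, $a_n(\xi-iz)/a_n(\xi)$ is bounded uniformly in $n$, $\xi$ and locally uniformly in $z$. Hence $G_z$ is analytic in the operator norm. By Lemma~\ref{gam}, $\|G_b\|=\kappa(b)$ for real $b$. Therefore $R_z=G_z(I-VG_z)^{-1}$ is analytic in a connected neighbourhood of the interval $(\sigma-m,m-\sigma)$, and $\|R_b\|\leq\kappa(b)(1-\beta\kappa(b))^{-1}$.

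For imaginary $z$, multiplication by $|x|^z$ is a translation in $\xi$, so it is bounded on $\dot H^{\pm s}$. It commutes with $V$, since $C_0^\infty(\R^d\setminus\{0\})$ is dense in $\dot H^s$. Also $G_z=|x|^{-z}G|x|^z$. Consequently, for $f,h\in C_0^\infty(\R^d\setminus\{0\})$ and small imaginary $z$,
\[
\int h\,R_zf\,dx=\int|x|^{-z}h\,H^{-1}(|x|^zf)\,dx.
\]
The right-hand side is entire, so the equality persists for $z=b$. This proves the first assertion. The Hardy inequality and its dual now give (\ref{sw}). $\quad\Box$

\medskip
The origin may be replaced by any other point. Thus, if $f$ is bounded and compactly supported and $\sigma<\tau<m$, then the mean of $|H^{-1}f|^2$ over any ball of radius $r$ is at most $Cr^{-2\tau}$.

For $F\geq0$ and a real function $\varphi$, we put
\[
\E_\varphi[F]=\iint G(x,y)\cosh(\varphi(x)-\varphi(y))F(x)F(y)\,dx\,dy,\qquad \E[F]=\E_0[F].
\]
By symmetry of the kernel, $\E_\varphi[F]=(e^\varphi Ge^{-\varphi}F,F)$. Theorem~\ref{pow} for $V=0$, followed by approximation and monotone convergence, shows that
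\begin{equation}
\E_\varphi[F]\leq\kappa(b)\E[F]\qquad\text{for}\quad\varphi(x)=-b\log|x-z|,\quad z\in\R^d,\quad |b|<m.
\label{pure}\end{equation}

\section{Weights with many singular points}

{\bf 1.}
In this section we extend (\ref{pure}) from one point to any finite set. No loss in the constant $\kappa(b)$ can be allowed, since it would spoil the exponent $d/\sigma$.

\begin{theorem}\label{many}
There exist $b_0\in(0,m)$ and $C_*$, depending only on $d$ and $s$, with the following property. For every $b\in(0,b_0]$ and every set $Z\subset\R^d$ of $N\geq2$ points, there is a function $\varphi$ such that
\begin{equation}
-C_*b\log N\leq\varphi(x)+b\log\dist(x,Z)\leq0,\qquad x\notin Z,
\label{two}\end{equation}
and
\begin{equation}
\E_\varphi[F]\leq\kappa(b)\E[F]\qquad\text{for all } F\geq0.
\label{adm}\end{equation}
\end{theorem}

Below we assume that $\E[F]<\infty$. Constants do not depend on $Z$, $b$ or $F$, and $X\lesssim Y$ means $X\leq CY$. We first show that a reduction of the slope of the weight gives a remainder term in (\ref{pure}).

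\begin{lemma}\label{one}
There exist $\eta,c_0>0$ and $0<\theta\leq\min\{1,m/32\}$ with the following property. Let $0<b\leq m/8$. Let $g:\R_+\to(0,1]$ and $\Phi:\R_+\to\R$ satisfy
\[
|\log g(r)-\log g(r')|\leq\theta|\log(r/r')|,\qquad |r\Phi'(r)|\leq b(1-g(r)).
\]
Suppose that, for all $x,y$ in a set $U$,
\[
|\varphi(x)-\varphi(y)|\leq|\Phi(|x|)-\Phi(|y|)|+b\eta\max\{g(|x|),g(|y|)\}.
\]
Then, for $F\geq0$ vanishing outside $U$,
\[
\E_\varphi[F]-\kappa(b)\E[F]\leq-c_0b^2\,\E[\sqrt g\,F].
\]
\end{lemma}
\Proof
Put $\tau=|\log(|x|/|y|)|$, $g_x=g(|x|)$ and $\bar g=\max\{g_x,g_y\}$. Note that $\bar g\leq\sqrt{g_xg_y}\,e^{\theta\tau/2}$. We claim that
\begin{equation}
\cosh(\varphi(x)-\varphi(y))-1\leq\Bigl(1-\frac{g_x}2\Bigr)\Bigl(1-\frac{g_y}2\Bigr)(\cosh b\tau-1)+\delta b^2\sqrt{g_xg_y}\,\cosh\frac{m\tau}2,
\label{pt}\end{equation}
where $\delta\to0$ as $\theta,\eta\to0$, uniformly in $b$.

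If $\theta\tau\leq1/2$, then $g\geq\bar g/2$ between $|x|$ and $|y|$, so that $|\Phi(|x|)-\Phi(|y|)|\leq(1-\bar g/2)b\tau$. Since $\cosh\lambda t-1\leq\lambda^2(\cosh t-1)$ for $0\leq\lambda\leq1$, the first term on the right of (\ref{pt}) bounds $\cosh(\Phi(|x|)-\Phi(|y|))-1$. If $\theta\tau>1/2$, the same is true up to the error $\bar g(\cosh b\tau-1)\leq\bar gb^2\tau^2e^{b\tau}$. In both cases, passing from $\Phi$ to $\varphi$ adds at most $\eta\bar gb^2(\tau+1)e^{b(\tau+1)}$ for $\eta\leq1$. As $b+\theta/2<m/4$, both errors are bounded by the last term of (\ref{pt}).

We multiply (\ref{pt}) by $G(x,y)F(x)F(y)$ and integrate. Using (\ref{pure}) with the exponents $b$ and $m/2$, we find
\[
\E_\varphi[F]-\E[F]\leq(\kappa(b)-1)\,\E[(1-g/2)F]+\delta b^2\kappa(m/2)\,\E[\sqrt g\,F].
\]
Furthermore, $(1-g_x/2)(1-g_y/2)\leq1-\sqrt{g_xg_y}/2$, whence $\E[(1-g/2)F]\leq\E[F]-\E[\sqrt g\,F]/2$. It remains to use $\kappa(b)-1\geq cb^2$ and to make $\delta$ small. $\quad\Box$

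\medskip
{\bf 2.}
Next we assign masses and radii to the points of $Z$. The following construction uses the heavy path decomposition of a tree \cite{ST}.

\begin{lemma}\label{mass}
There is a function $\mu:Z\to[N^{-2},1]$ with maximum $1$ such that, for $C_0=1+2\sqrt d$ and all $x$, $R$,
\begin{equation}
\sum_{|z-x|\leq R}\mu(z)\leq2\cdot3^d\max_{|z-x|\leq C_0R}\mu(z).
\label{kraft}\end{equation}
\end{lemma}
\Proof
Choose a dyadic grid one of whose cubes contains $Z$. A ball of radius $R$ meets at most $3^d$ cubes with side in $[R,2R)$. So it suffices to ensure that, in every dyadic cube, the sum of $\mu$ is at most twice its maximum.

We use induction on $N$, the case $N=1$ being trivial. Starting from a cube containing $Z$, pass repeatedly to a child containing the largest number of points. These cubes shrink to a point $z\in Z$. The children not chosen divide $Z\setminus\{z\}$ into sets $Z_i$ of $N_i\leq N/2$ points. Let $\mu_i$ be the functions already constructed for $Z_i$. Put $\mu(z)=1$ and $\mu=N_i(2N)^{-1}\mu_i$ on $Z_i$. Then $\mu\geq(2NN_i)^{-1}\geq N^{-2}$ on $Z_i$, and the total mass is at most $2$. This settles the cubes containing $z$. Any other cube meets at most one $Z_i$. $\quad\Box$

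\medskip
Enumerate the points so that the masses $\mu_k=\mu(z_k)$ do not increase, and put $\rho_{jk}=|z_j-z_k|$. Let $K=6/\theta$, and let $\varepsilon<\min\{1/8,1/C_0\}$ be a small number to be fixed later. Except in Lemma~\ref{size}, constants do not depend on $\varepsilon$. Define
\begin{equation}
r_1=\infty,\qquad r_k=\varepsilon\min_{j<k}(\mu_k/\mu_j)^K\rho_{jk},\qquad B_k=\{x:|x-z_k|<r_k\}.
\label{rad}\end{equation}
For $j<k$ we have $r_k\leq\varepsilon\rho_{jk}$. By the triangle inequality,
\begin{equation}
|x-z_k|<r_k\leq|x-z_j|/2\qquad\text{if}\quad x\in B_j\cap B_k,\quad j<k.
\label{chain}\end{equation}

\begin{lemma}\label{om}
The numbers $\omega_{jk}=\min\{1,r_j/\rho_{jk}\}\min\{1,r_k/\rho_{jk}\}$, $j\neq k$, satisfy $\omega_{jk}\leq\varepsilon$ and $\sum_{j\neq k}\omega_{jk}^{1/K}\leq C$ for every $k$.
\end{lemma}
\Proof
The first bound is clear. If $\rho_{jk}\leq r_k$, then $j>k$ and $\omega_{jk}^{1/K}\leq\mu_j/\mu_k$. The point $z_k$ has the largest mass within distance $C_0r_k$ of itself. So these terms have a bounded sum by (\ref{kraft}).

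Now let $R<\rho_{jk}\leq2R$, where $R=2^nr_k$, $n\geq0$. Let $i$ be the smallest index with $|z_i-z_k|\leq2C_0R$. For $j\neq i$, we have $r_j\lesssim(\mu_j/\mu_i)^KR$. By (\ref{kraft}), the sum over this annulus is
\[
\lesssim2^{-n/K}\Bigl(1+\sum_j\mu_j/\mu_i\Bigr)\lesssim2^{-n/K}.
\]
Summation over $n$ completes the proof. $\quad\Box$

\medskip
{\bf 3.}
We can now define the weight. For $j\neq k$ put
\[
\alpha_{kj}(r,r')=\frac{\min\{r,r_k\}\min\{r',r_j\}}{(\rho_{jk}+r+r')^2},\qquad
h_k(r)=\sum_{j\neq k}\sum_{n\in\mathbb Z}\alpha_{kj}(r,2^n)^{\theta/2}.
\]
Write $\rho=\rho_{jk}$. Since $\min\{r_j,r_k\}\leq\rho$, the function $\alpha_{kj}(r,r')$ is bounded by each of the three numbers $\omega_{jk}$, $\min\{r/\rho,\rho/r\}$ and $\min\{r'/\rho,\rho/r'\}$. Taking their geometric mean and using Lemma~\ref{om}, we get
\begin{equation}
h_k(r)\leq C,\qquad\int_0^\infty h_k(r)\,\frac{dr}r\leq C.
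\label{hk}\end{equation}
The functions
\[
g_k(r)=\min\{1,(r/r_k)^\theta+h_k(r)\}
\]
satisfy the assumption on $g$ in Lemma~\ref{one}, and $g_k(r)=1$ for $r\geq r_k$. Set
\[
\Phi_1(r)=-b\log r-b\int_r^\infty g_1(t)\,\frac{dt}t,\qquad
\Phi_k(r)=b\int_r^\infty(1-g_k(t))\,\frac{dt}t\quad(k\geq2),
\]
and
\[
\varphi(x)=\sum_k\Phi_k(|x-z_k|).
\]
For $k\geq2$ we have $\Phi_k\geq0$. Moreover, (\ref{hk}) implies that
\begin{equation}
-Cb\leq\Phi_1(r)+b\log r\leq0,\qquad-Cb\leq\Phi_k(r)-b\log_+(r_k/r)\leq0\quad(k\geq2).
\label{Phi}\end{equation}

\begin{lemma}\label{size}
Estimate $(\ref{two})$ holds with $C_*=C_*(d,s,\varepsilon)$.
\end{lemma}
\Proof
Only the indices with $x\in B_k$ contribute to $\varphi(x)$. By (\ref{chain}), the upper bounds (\ref{Phi}) telescope and give $\varphi(x)\leq-b\log\dist(x,Z)$.

For the lower bound, put $\Lambda=2/\varepsilon$ and $R_i=\Lambda^i\dist(x,Z)$, $i\geq0$. Let $j_i$ be the smallest index $j$ with $|x-z_j|\leq R_i$, and let $P_i=\mu_{j_i}$. The sequence $j_i$ does not increase, and $P_i$ does not decrease.

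The sequence $j_i$ takes $O(\log N)$ values. Indeed, the indices $i$ with $P_i\in(2^{-l-1},2^{-l}]$ form an interval. If $i$ and $i+1$ lie in it, then by (\ref{kraft}) the total mass within distance $R_i$ of $x$ is $O(2^{-l})$. Hence $j_i$ takes a bounded number of values on this interval. There are $O(\log N)$ such intervals, since $P_i\geq N^{-2}$.

Call $i$ good if $j_{i+3}=j_i$ and
\[
(P_n/P_{i+3})^K\leq\Lambda^{n-i-3}\qquad\text{for all } n\geq i+3.
\]
The first condition fails $O(\log N)$ times. The numbers $i+3$ for which the second one fails can be covered, from left to right, by disjoint intervals $[l,n)$ such that $(n-l)\log\Lambda<K\log(P_n/P_l)$. Their total length is $O(\log N)$. Thus all but $O(\log N)$ indices are good.

Let $i$ be good and $j=j_i\neq1$. For $l<j$, we have $R_n<|x-z_l|\leq R_{n+1}$ with some $n\geq i+3$. Then $\mu_l\leq P_{n+1}$ and $\rho_{lj}\geq R_n/2$, so that
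\[
\varepsilon(\mu_j/\mu_l)^K\rho_{lj}\geq\varepsilon\Lambda^{i+2-n}R_n/2=R_{i+1}.
\]
Therefore $[R_i,R_{i+1}]\subset[|x-z_j|,r_j]$. Let $I$ be the first index with $j_I=1$. We sum the lower bounds (\ref{Phi}) over the distinct values of $j_i$ and obtain
\[
\varphi(x)\geq-b\log R_I+b\,(I-C\log N)\log\Lambda-Cb\log N.
\]
This is the lower bound in (\ref{two}). $\quad\Box$

\medskip
{\bf 4.}
It remains to prove (\ref{adm}). Put
\[
\lambda_k(x)=\max\{|x-z_k|,\,|x-z_k|^2/r_k\},\qquad\lambda(x)=\min_k\lambda_k(x).
\]
We divide $\R^d$ into disjoint measurable sets $U_k$ such that $\lambda=\lambda_k$ on $U_k$, and we write $F_k=F\mathbf 1_{U_k}$.

Let us estimate the increments of $\varphi$. Let $t=|x-y|$ and suppose that $|x-z_j|\leq|y-z_j|$. Then $|\Phi_j(|x-z_j|)-\Phi_j(|y-z_j|)|$ vanishes if $x\notin B_j$. If $x\in B_j$, it is at most $b\ell_j$, where
\[
\ell_j=\log\frac{\min\{r_j,|x-z_j|+t\}}{|x-z_j|}.
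\]
For any set $J$ of indices $j$ such that $x\in B_j$, we have
\begin{equation}
\sum_{j\in J}\ell_j\leq C\log(1+t/\delta),\qquad\delta=\min_{j\in J}|x-z_j|.
\label{inc}\end{equation}
Indeed, by (\ref{chain}), the terms with $|x-z_j|>t$ are bounded by a geometric series with sum at most $2\min\{1,t/\delta\}$. The other terms are logarithmic lengths of disjoint subintervals of $[\delta,2t]$. Since $\delta\geq\lambda(x)$, and since $x$ and $y$ can be interchanged,
\begin{equation}
|\varphi(x)-\varphi(y)|\leq Cb\log\Bigl(1+\frac{|x-y|}{\min\{\lambda(x),\lambda(y)\}}\Bigr).
\label{lip}\end{equation}

\begin{lemma}\label{diag}
If $\varepsilon$ is small and $b\leq m/8$, then
\[
\E_\varphi[F_k]-\kappa(b)\E[F_k]\leq-c_0b^2\,\E[\sqrt{g_k}\,F_k],
\]
where $g_k$ is evaluated at $|x-z_k|$.
\end{lemma}
\Proof
Let $x,y\in U_k$ and $R=\max\{|x-z_k|,|y-z_k|\}$. Suppose that $x\in B_j$ for some $j\neq k$, and put $\rho=\rho_{jk}$. Then $|x-z_k|\leq\lambda_k(x)\leq\lambda_j(x)=|x-z_j|$, so that $\rho\leq2|x-z_j|<2r_j$. This excludes $j>k$, and therefore $r_k\leq\varepsilon\rho$.

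The inequality $\lambda_k\leq\lambda_j$ on $U_k$ now gives $R^2/r_k\leq2(R+\rho)^2/\rho$. Hence $R\leq3\sqrt\varepsilon\,\rho$, and
\[
\frac{|x-y|}{|x-z_j|}\leq\frac{4R}\rho\leq12\sqrt\varepsilon\,\min\{1,R/r_k\}\leq12\sqrt\varepsilon\,g_k(R).
\]
The same holds with $x$ and $y$ interchanged. By (\ref{inc}), the terms with $j\neq k$ contribute at most $Cb\sqrt\varepsilon\,g_k(R)$ to $|\varphi(x)-\varphi(y)|$. If $C\sqrt\varepsilon\leq\eta$, we can apply Lemma~\ref{one} with the origin at $z_k$. $\quad\Box$

\begin{lemma}\label{off}
If $b$ is small, then
\[
\sum_{j\neq k}\iint G(x,y)\bigl(\cosh(\varphi(x)-\varphi(y))-\kappa(b)\bigr)F_j(x)F_k(y)\,dx\,dy
\leq Cb^2\varepsilon^{m/64}\sum_k\E[\sqrt{g_k}\,F_k].
\]
\end{lemma}
\Proof
We estimate the positive part of the integrand. By symmetry, it suffices to consider $x\in U_j$, $y\in U_k$ with $\lambda(y)\leq\lambda(x)$. Let $t=|x-y|$. By (\ref{lip}) and the bound $\kappa(b)\geq1+cb^2$, the integrand is non-positive for $t\leq c_1\lambda(y)$, with some $c_1>0$. For $t>c_1\lambda(y)$ and small $b$, estimate (\ref{lip}) shows that the kernel is
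\[
\lesssim b^2t^{-2m}(t/\lambda(y))^{m/2}\leq b^2t^{-2m}(t/|y-z_k|)^{m/2}.
\]

Let $r$, $r'$, $T$ be integer powers of $2$. Denote by $e_j(r)$ the energy $\E$ of the restriction of $F_j$ to the shell $r\leq|x-z_j|<2r$. The integral of $F_j$ over a subset of this shell of diameter $\delta$ is $\lesssim\delta^me_j(r)^{1/2}$. Consider the pairs with $t>c_1\lambda(y)$ and
\[
r\leq|x-z_j|<2r,\qquad r'\leq|y-z_k|<2r',\qquad T\leq t<2T.
\]
We may assume that such pairs exist. Then $r'\lesssim T$ and $|x-z_k|\lesssim T$, so $x$ ranges over a set of diameter $\lesssim\min\{r,T\}$. Put
\[
\nu=\min\{1,r/T\},\qquad Q=\nu r'/T.
\]
The contribution of these pairs is
\begin{equation}
\lesssim b^2(r'/T)^{m/2}\nu^m\sqrt{e_j(r)e_k(r')}\lesssim b^2(r'/T)^{m/4}Q^{m/4}\bigl(e_j(r)+e_k(r')\bigr).
\label{block}\end{equation}

Let us show that $Q^8\lesssim\alpha_{jk}(r,r')$. Put $\hat r=\min\{r,r_j\}$, $\hat r'=\min\{r',r_k\}$ and $L=T/\hat r'\gtrsim1$. The inequality $r'^2/\hat r'\lesssim\lambda(y)\lesssim T$ gives $Q^2\lesssim\nu^2/L$. Next,
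\[
r^2/\hat r\lesssim\lambda_j(x)\leq\lambda_k(x)\lesssim LT.
\]
This gives both $r\lesssim LT$ and $\hat r\gtrsim\nu^2T/L$. Finally, $\rho_{jk}\lesssim r+T\lesssim LT$. Hence
\[
\alpha_{jk}(r,r')=\frac{\hat r\hat r'}{(\rho_{jk}+r+r')^2}\gtrsim\frac{\nu^2}{L^4}\gtrsim Q^8.
\]

Summing (\ref{block}) over $T\gtrsim r'$, we obtain the bound $Cb^2\alpha_{jk}(r,r')^{m/32}(e_j(r)+e_k(r'))$. Here $\alpha_{jk}^{m/32}\leq\varepsilon^{m/64}\alpha_{jk}^{\theta/2}$, because $\alpha_{jk}\leq\varepsilon$ and $\theta\leq m/32$. Since $\alpha_{jk}(r,r')=\alpha_{kj}(r',r)$, the sum over $j\neq k$, $r$ and $r'$ is at most
\[
Cb^2\varepsilon^{m/64}\sum_k\sum_rh_k(r)e_k(r).
\]
By (\ref{hk}), $h_k\lesssim g_k$. The function $g_k$ varies by a factor at most $2$ on each shell, and the kernel $G$ is positive. Therefore $\sum_rg_k(r)e_k(r)\leq2\E[\sqrt{g_k}\,F_k]$. $\quad\Box$

\medskip
We fix $\varepsilon$ so small that Lemma~\ref{diag} applies and $C\varepsilon^{m/64}\leq c_0$. Adding the estimates of Lemmas~\ref{diag} and \ref{off}, we get (\ref{adm}). Together with Lemma~\ref{size}, this proves Theorem~\ref{many}.

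\section{Estimates in $L_p$}

{\bf 1.}
Our main result is the following.

\begin{theorem}\label{main}
Let $0<2s<d$, and let $\sigma$ be defined by $(\ref{sig})$.

$1^0$ There is $\beta_0=\beta_0(d,s)<1$ such that $p_*(\beta)=d/\sigma$ for $\beta\in[\beta_0,1)$. For such $\beta$, inequality $(\ref{hls})$ holds for all $V$ whose modulus has form bound $\beta$ if and only if
\[
d/(d-2s-\sigma)<p<d/\sigma.
\]

$2^0$ For every $\beta\in(0,1)$, we have $2+2s/\sigma\leq p_*(\beta)\leq d/\sigma$.
\end{theorem}

The failure of (\ref{hls}) for $p\geq d/\sigma$ is checked in Section~5. The exponents below $p_0$ correspond to those above $p_0$ by duality. So it remains to bound $p_*(\beta)$ from below. The link with the preceding section is given by

\begin{lemma}\label{red}
Let $0<b<m$, $p=d/(m-b)$, $0<\gamma<1/2-1/p$ and $\beta\kappa<1$. Suppose that, for every set $Z$ of $N\geq2$ points, there is a weight $w=e^\varphi$ such that $\E_\varphi\leq\kappa\E$ on non-negative functions and
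\begin{equation}
w(x)\geq N^{-\gamma}\dist(x,Z)^{-b},\qquad|\{w>t\}|\leq Ct^{-d/b}\quad(t>0),
\label{wt}\end{equation}
with $C$ independent of $Z$. Then $p_*(\beta)\geq p$.
\end{lemma}
\Proof
We have $H^{-1}=\sum_{n\geq0}(GV)^nG$, and the kernel of $G$ is positive. By domination and monotone convergence, it suffices to obtain uniform bounds for bounded, compactly supported $V\geq0$. We shall prove that
\begin{equation}
|\{u>t\}|\leq C(X/t)^p,\qquad\text{where}\quad u=H^{-1}\mathbf 1_A,\quad X=|A|^{1/q},
\label{weak}\end{equation}
for bounded sets $A$ and $1/q=1/p+2s/d$. The Marcinkiewicz theorem for operators of restricted weak type then gives (\ref{hls}) for all exponents in $[p_0,p)$.

We have $u=Gh$, where $h=Vu+\mathbf 1_A\geq0$. Finitely many applications of the Hardy--Littlewood--Sobolev inequality show that $u$ is bounded. Thus $h$ is bounded and compactly supported. Put $q_0=2d/(d+2s)$. Since $q_0<2<d/b$, the weight $w$ is locally in $L_2$, and $\E[wh]<\infty$.

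By the Birman--Schwinger principle, (\ref{fb}) means that $\|V^{1/2}GV^{1/2}\|\leq\beta$. Hence
\[
\E[Vwu]\leq\beta\int Vw^2u^2\,dx\leq\beta\int w^2h\,Gh\,dx=\beta\,\E_\varphi[wh]\leq\beta\kappa\,\E[wh].
\]
The triangle inequality for $\E^{1/2}$ and (\ref{wt}) now yield
\begin{equation}
(1-\sqrt{\beta\kappa})\,\E[wh]^{1/2}\leq\E[w\mathbf 1_A]^{1/2}\lesssim\|w\mathbf 1_A\|_{q_0}\lesssim|A|^{1/q_0-b/d}=X.
\label{en}\end{equation}

For dyadic cubes $Q$ of side $r$, put $c_Q=r^{-2m}\int_Qh\,dx$. Let $Z$ be the set of centres of any $N$ such cubes. Then $w\gtrsim N^{-\gamma}r^{-b}$ on these cubes, and (\ref{en}) implies that
\[
\sum c_Q^2\lesssim N^{2\gamma}r^{2b-2m}X^2=N^{2\gamma}r^{-2d/p}X^2.
\]
So the $N$-th largest of the numbers $c_Q$ is $\lesssim N^{\gamma-1/2}r^{-d/p}X$. Choose $p_1<p$ with $1/p_1<1/2-\gamma$. Let $3Q$ be the concentric triple of $Q$, and put $u_r=\sum_Qc_Q\mathbf 1_{3Q}$. Then
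\[
\|u_r\|_\infty\lesssim r^{-d/p}X,\qquad\|u_r\|_{p_1}\lesssim r^{d/p_1-d/p}X,\qquad u\leq C\sum_ru_r.
\]
We conclude by Bourgain's summation argument. Put $R=(C'X/t)^{p/d}$ with a large constant $C'$. The terms with $r\geq R$ contribute at most $t/2$ to the bound for $u$. The sum of the other terms has $L_{p_1}$ norm $\lesssim tR^{d/p_1}$. By Chebyshev's inequality, $|\{u>t\}|\lesssim R^d$, which is (\ref{weak}). $\quad\Box$

\medskip
{\bf 2.}
Let us prove part $1^0$ of Theorem~\ref{main}. Put
\[
b_1=\min\{b_0,\,s/(dC_*+1)\},\qquad\beta_0=1/\kappa(b_1).
\]
For $\beta\geq\beta_0$ we have $m-\sigma\leq b_1$. Take $b\in(0,m-\sigma)$, so that $\beta\kappa(b)<1$. Let $\varphi$ be the function from Theorem~\ref{many}, and put $w=N^{-b/d}e^\varphi$. The constant factor does not affect $\E_\varphi$. By (\ref{two}), the weight $w$ satisfies (\ref{wt}) with
\[
\gamma=(C_*+1/d)b\leq s/d<1/2-(m-b)/d.
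\]
Lemma~\ref{red} gives $p_*(\beta)\geq d/(m-b)$, and we let $b\to m-\sigma$.

For part $2^0$, take $a\in(0,m-\sigma)$ and put
\[
W^2(x)=N^{-1}\sum_{z\in Z}|x-z|^{-2a},\qquad\psi_z(x)=N^{-1/2}|x-z|^{-a}/W(x).
\]
Since $\sum_z\psi_z^2=1$, we have $\sum_z\psi_z(x)\psi_z(y)\leq1$. Hence, by (\ref{pure}),
\[
\E_{\log W}[F]=\sum_z\E_{-a\log|\cdot-z|}[\psi_zF]\leq\kappa(a)\sum_z\E[\psi_zF]\leq\kappa(a)\E[F].
\]
For $0<\gamma<1/2$, the same bound holds for the weight $w=W^{2\gamma}$, by monotonicity of $\cosh$. This weight satisfies (\ref{wt}) with $b=2\gamma a$, because the weak space $L_{d/(2a),\infty}$ is normable. The condition $\gamma<1/2-(m-b)/d$ means that $\gamma<s/(d-2a)$. Letting $\gamma\to s/(d-2a)$ in Lemma~\ref{red}, we obtain $p_*(\beta)\geq2+2s/(m-a)$. It remains to let $a\to m-\sigma$.

\section{Examples}

{\bf 1.}
Let $V=\beta\Psi(m)|x|^{-2s}$. The operator $R_b$ from the proof of Theorem~\ref{pow} is then multiplication by
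\[
\bigl(a_n(\xi-ib)^{-1}-\beta\Psi(m)\bigr)^{-1}.
\]
Its value at $n=0$, $\xi=0$ shows that the constant in (\ref{sw}) is the best possible.

Let $\zeta\in C_0^\infty(\R^d)$ be non-negative and equal to $1$ near the origin. Put $u=\zeta|x|^{-\sigma}$. Since $\sigma<m$, we have $u\in\dot H^s$. By (\ref{sig}), the function
\[
f=Hu=-H\bigl((1-\zeta)|x|^{-\sigma}\bigr)
\]
is bounded. Since $u$ is integrable and compactly supported, $f(x)=O(|x|^{-d-2s})$ at infinity. Thus $f\in L_1\cap L_\infty$, whereas $u=H^{-1}f\notin L_p$ for $p\geq d/\sigma$. This completes the proof of Theorem~\ref{main}. The same function shows that no estimate of the form (\ref{sw}) holds for $b=m-\sigma$. By duality and interpolation, none holds for $|b|\geq m-\sigma$.

\medskip
{\bf 2.}
For small $\beta$, a potential singular along a subspace can be worse than the Hardy potential.

\begin{proposition}\label{cyl}
Let $s<1$ and let $d$ be sufficiently large, or let $s=1/2$ and $d=5$. Then $p_*(\beta)<d/\sigma$ for all sufficiently small $\beta$.
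\end{proposition}
\Proof
We indicate the dimension by a subscript. Write $x=(x',x'')\in\R^3\times\R^{d-3}$ and put $V=\beta\Psi_3(m_3)|x'|^{-2s}$. This potential has form bound $\beta$, because $(-\Delta_{x'})^s\leq(-\Delta)^s$.

Let $u_3$, $f_3$ be the functions of the preceding example in $\R^3$. Put $u=u_3(x')\chi(x'')$ with a non-zero $\chi\in C_0^\infty(\R^{d-3})$. Then $u\in\dot H^s$ and
\[
Hu(x)=f_3(x')\chi(x'')+C\int u_3(y')\int\frac{\chi(x'')-\chi(y'')}{|x-y|^{d+2s}}\,dy''\,dy'.
\]
By Taylor's formula and symmetry, the inner integral is $O(|x'-y'|^{-1-2s})$. Hence $Hu$ is bounded if $\sigma_3<2-2s$, which is true for small $\beta$. As before, $Hu\in L_1\cap L_\infty$. But $u\notin L_p$ for $p\geq3/\sigma_3$, so that $p_*(\beta)\leq3/\sigma_3$.

Finally, it follows from (\ref{sig}) that
\[
\lim_{\beta\to0}\frac{\beta d}{\sigma_d}=\frac{d\,\Psi_d'(0)}{\Psi_d(m_d)}
=\frac{d\,\Gamma(s)\,\Gamma(d/2)\,\Gamma(m_d/2)^2}{2\,\Gamma(m_d)\,\Gamma(m_d/2+s)^2}.
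\]
This expression grows like $d^{1-s}$, so for large $d$ it exceeds its value at $d=3$. For $s=1/2$, it equals $3\pi^2/4$ if $d=3$ and $15/2>3\pi^2/4$ if $d=5$. $\quad\Box$

\end{document}
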